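\documentclass[a4paper]{amsart}

\usepackage[all,cmtip]{xy}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\sset{\operatorname{sSet}}
\def\bset{\operatorname{ssSet}}
\def\map{\operatorname{Map}}
\def\Hom{\operatorname{Hom}}
\def\im{\operatorname{im}}
\def\BC{\mathrm{BC}}
\def\Ae{\mathrm{A}}
\def\Q{\mathbb{Q}}
\def\B{\mathcal{B}}
\def\Sp{\mathcal{S}}
\def\W{\mathcal{W}}
\def\bs{\backslash}
\def\pp{\mathbin{\square}}

\begin{document}

\title{Bott--Chern homotopy theory of bisimplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model structure on bisimplicial sets whose weak equivalences are detected by rows and columns together. Its fibrant objects are those for which Hu defined Bott--Chern and Aeppli homotopy, and its homotopy types are pairs of simplicial spaces with an equivalence between their realisations. We deduce that Hu's monoids are groups and that a Whitehead theorem holds. We then determine the rational part of the theory and show that, contrary to Hu's expectation, it is not Stelzig's pluripotential homotopy theory.
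\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The differential forms on a complex manifold carry two anticommuting differentials $\partial$ and $\bar\partial$. Used together, they give the \emph{Bott--Chern} and \emph{Aeppli} cohomology groups
\[
H_{\BC}=\frac{\ker\partial\cap\ker\bar\partial}{\im\partial\bar\partial},\qquad
H_{\Ae}=\frac{\ker\partial\bar\partial}{\im\partial+\im\bar\partial}.
\]
A map of bounded bicomplexes induces isomorphisms on these groups exactly when it is a quasi-isomorphism on every row and every column \cite{St21,St25}. Stelzig's \emph{pluripotential homotopy theory} \cite{St25} studies commutative algebras in bicomplexes up to such maps. It has minimal models and homotopy groups, and it refines Sullivan's rational homotopy theory \cite{Su}.

\bigskip
Sullivan's algebras describe the rational part of the homotopy theory of simplicial sets, so one would like to know what plays the role of simplicial sets for Stelzig's algebras. Hu \cite{Hu} proposed bisimplicial sets. He introduced a filling condition and defined Bott--Chern and Aeppli homotopy sets $\pi^{\BC}_{p,q}$ and $\pi^{\Ae}_{p,q}$ for the objects satisfying it. In positive bidegrees he showed that the former are monoids and the latter are groups. He expects the rational part of his theory to coincide with Stelzig's, and leaves the comparison open \cite[Introduction and Problem 5.2]{Hu}. We settle this problem, in the negative, by identifying the homotopy theory behind Hu's invariants.

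\bigskip
Our first aim is a model structure. In the \emph{Bott--Chern model structure}, a map is a weak equivalence if it is a weak homotopy equivalence on every row and on every column. The fibrant objects turn out to be precisely Hu's, and his homotopy sets are sets of morphisms in the homotopy category. The associated $\infty$-category $\B$ has a simple description. The columns and the rows of a bisimplicial set form two simplicial spaces with the same realisation, and we prove that this defines an equivalence
\[
\B\simeq s\Sp\times_{\Sp}s\Sp.
\]
Here $\Sp$ and $s\Sp$ denote spaces and simplicial spaces. Thus the two directions constrain each other only through the realisation.

\bigskip
This description yields an exact sequence which computes Bott--Chern homotopy from ordinary homotopy groups. We also show that the Bott--Chern monoids are always groups, and we prove a Whitehead theorem.

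\bigskip
We then turn to the rational theory. With simply connected rows and columns, it is the theory of pairs of simplicial differential graded Lie algebras with the same realisation. Spheres distinguish it from pluripotential homotopy theory. If $m,n\geq2$ and $m+n$ is odd, the sphere of bidegree $(m,n)$ has homotopy in a single bidegree in Stelzig's theory. Its bisimplicial counterpart has rational homotopy in infinitely many bidegrees. It follows that no equivalence between the two theories can match their homotopy groups.

\bigskip
Several ingredients are classical. We use the calculus of box products of Joyal and Tierney \cite{JT}, and the spaces of cycles of Dwyer, Kan and Stover \cite{DKS}. The existence of a model structure with our weak equivalences is formal, compare \cite{Ci}; the work lies in finding its fibrant objects and its homotopy types. Fibre products of homotopy theories are studied in \cite{Ber}. Our exact sequence is a non-linear analogue of the one relating Bott--Chern cohomology to the two Hodge filtrations, see \cite{Sch}.

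\bigskip
Section \ref{sec:bss} recalls three standard model structures on bisimplicial sets. Section \ref{sec:horns} introduces spheres and double horns and proves the main lifting property. The Bott--Chern model structure is constructed in Section \ref{sec:model}, and its homotopy types are described in Section \ref{sec:glue}. Section \ref{sec:groups} deals with homotopy groups. The rational theory and the comparison problem are treated in Section \ref{sec:rational}.

\section{Bisimplicial sets}\label{sec:bss}

We collect the facts that we need about the categories $\sset$ and $\bset$ of simplicial and bisimplicial sets. General references are \cite[Chapter IV]{GJ} and \cite[\S2]{JT}.

The category $\sset$ carries the Kan--Quillen model structure. We write $\partial^m\colon\partial\Delta^m\to\Delta^m$ and $\lambda^m_k\colon\Lambda^m_k\to\Delta^m$, $m\geq 1$ in the second case, for the boundary and horn inclusions. This model structure is right proper. Hence it satisfies the \emph{cogluing lemma} \cite[\S13.3]{Hir}: a termwise weak equivalence between two cospans, each containing a Kan fibration, induces a weak equivalence on pullbacks.

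In a bisimplicial set $X$, the horizontal operators $d_i,s_i$ act on the first index and the vertical operators $\bar d_j,\bar s_j$ on the second. The simplicial sets $X_{m,*}$ and $X_{*,n}$ are the \emph{columns} and the \emph{rows}, and $|X|$ denotes the diagonal. A map is a \emph{column equivalence} if it is a weak equivalence on every column. \emph{Row equivalences} and \emph{diagonal equivalences} are defined in the same way. Column equivalences and row equivalences are diagonal equivalences, and $|X|$ is the homotopy colimit both of the columns and of the rows.

The \emph{box product} of simplicial sets is $(K\boxtimes L)_{m,n}=K_m\times L_n$. Monomorphisms $u\colon K\to K'$ and $v\colon L\to L'$ give a monomorphism
\[
u\pp v\colon K\boxtimes L'\cup K'\boxtimes L\longrightarrow K'\boxtimes L'.
\]
The functors $K\boxtimes-$ and $-\boxtimes L$ have right adjoints $X\mapsto K\bs X$ and $X\mapsto X/L$. In particular $\Delta^m\bs X=X_{m,*}$ and $X/\Delta^n=X_{*,n}$, and both constructions take colimits in $K$ or $L$ to limits. A map $f\colon X\to Y$ has the right lifting property with respect to $u\pp v$ if and only if
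\[
\langle u\bs f\rangle\colon K'\bs X\longrightarrow K\bs X\times_{K\bs Y}K'\bs Y
\]
has the right lifting property with respect to $v$. The symmetric statement also holds.

There are three standard model structures on $\bset$ whose cofibrations are the monomorphisms.
\begin{itemize}
\item The \emph{column structure} is the Reedy structure. Its weak equivalences are the column equivalences and its fibrations are defined by lifting against the maps $\partial^m\pp\lambda^n_l$. They are Kan fibrations on each column. This structure is simplicial, and the mapping space from $K\boxtimes\Delta^0$ to $X$ is $K\bs X$.
\item The \emph{row structure} is the symmetric one. Its fibrations are defined by lifting against the maps $\lambda^m_k\pp\partial^n$.
\item The \emph{diagonal structure} \cite{Ja} has the diagonal equivalences as weak equivalences, and it presents the homotopy theory of spaces.
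\end{itemize}
A diagonally fibrant object is both column fibrant and row fibrant. The following observation is essentially in \cite[\S2]{JT}.

\begin{lemma}\label{lem:constant}
A diagonal equivalence between column fibrant objects is a row equivalence. A diagonal equivalence between row fibrant objects is a column equivalence.
\end{lemma}

\begin{proof}
Let $X$ be column fibrant and let $v\colon\Delta^0\to\Delta^n$ be a vertex. The maps $\partial^m\pp v$ are trivial cofibrations in the column structure, so $X_{*,n}\to X_{*,0}$ is a trivial fibration. Its section $X_{*,0}\to X_{*,n}$ given by degeneracies is then a weak equivalence. Hence $X_{*,0}\boxtimes\Delta^0\to X$ is a row equivalence, and $X_{*,0}\to|X|$ is a weak equivalence. Every row of $X$ is therefore naturally weakly equivalent to $|X|$. This gives the first claim, and the second is symmetric.
\end{proof}

\section{Spheres and double horns}\label{sec:horns}

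The definitions in this section are Hu's \cite[\S\S2--3]{Hu}, with some changes in terminology.

\begin{definition}
The \emph{$(p,q)$-disc} is $\Delta^{p,q}=\Delta^p\boxtimes\Delta^q$. Its \emph{boundary} $\delta\Delta^{p,q}$ is the source of $\partial^p\pp\partial^q$, and the \emph{$(p,q)$-sphere} is the pointed object
\[S^{p,q}=\Delta^{p,q}/\delta\Delta^{p,q}.\]
For $p,q\geq1$, let $\Lambda^{p,q}$ be the source of $\lambda^p_p\pp\lambda^q_q$. Let $\delta_{\Ae}\Delta^{p,q}$ be the union of $\Lambda^{p,q}$ with the face $d_p\bar d_q\Delta^{p,q}$, and put
\[T^{p,q}=\Delta^{p,q}/\delta_{\Ae}\Delta^{p,q}.\]
\end{definition}

Every monomorphism is obtained by attaching discs along their boundaries, in order of total degree. The $r$-th column of $S^{p,q}$ is a wedge of $\binom rp$ spheres of dimension $q$, indexed by the surjections $[r]\to[p]$. Its diagonal is a sphere of dimension $p+q$.

\begin{definition}
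The \emph{double horn inclusions} are the maps $\lambda^m_k\pp\lambda^n_l$, $m,n\geq1$. A map is \emph{bi-anodyne} if it lies in the saturated class which they generate. It is a \emph{bi-Kan fibration} if it has the right lifting property with respect to them. An object $X$ is \emph{bi-Kan} if $X\to*$ is a bi-Kan fibration.
\end{definition}

Thus $f$ is a bi-Kan fibration if and only if every $\langle\lambda^m_k\bs f\rangle$ is a Kan fibration. On each row and each column, a double horn inclusion is a coproduct of identities and horn inclusions. Hence bi-anodyne maps are both row equivalences and column equivalences.

The rows and columns of a bi-Kan object need not be Kan complexes. For instance, $K\boxtimes\Delta^0$ is bi-Kan for every $K$. The next result shows that an equivalence in one direction supplies the missing fillers in the other.

\begin{proposition}\label{prop:key}
Let $f\colon X\to Y$ be a bi-Kan fibration between bi-Kan objects.
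\begin{itemize}
\item If $f$ is a column equivalence, then it is a row fibration.
\item If $f$ is also a row equivalence, then it has the right lifting property with respect to all monomorphisms.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that $f$ is a column equivalence. Call a simplicial set \emph{$m$-collapsible} if it is obtained from $\Delta^0$ by finitely many pushouts of horn inclusions of dimension at most $m$. The horn $\Lambda^m_k$ is $(m-1)$-collapsible. Indeed, start from the vertex $k$ and add the simplices $\sigma\cup\{k\}$ in order of dimension, where $\sigma$ runs over the non-empty proper subsets of $[m]\setminus\{k\}$. Each of them is attached along its horn at $k$.

We prove by induction on $m$ that $K\bs f$ is a weak equivalence for every $m$-collapsible $K$. For $m=0$ this is the hypothesis on the zeroth column. For $m>0$ we use a second induction on the number of pushouts. Let $K'=K\cup_{\Lambda^j_l}\Delta^j$ with $j\leq m$, and suppose that $K\bs f$ is a weak equivalence. We have
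\[
K'\bs X=K\bs X\times_{\Lambda^j_l\bs X}X_{j,*},
\]
and $X_{j,*}\to\Lambda^j_l\bs X$ is a Kan fibration because $X$ is bi-Kan. The same holds for $Y$. The map $\Lambda^j_l\bs f$ is a weak equivalence by the first induction, and $f_{j,*}$ is one by hypothesis. By the cogluing lemma, so is $K'\bs f$.

\bigskip
In particular, every $\Lambda^m_k\bs f$ is a weak equivalence. Consider the factorisation of $f_{m,*}$
\[
X_{m,*}\xrightarrow{\ \langle\lambda^m_k\bs f\rangle\ }\Lambda^m_k\bs X\times_{\Lambda^m_k\bs Y}Y_{m,*}\longrightarrow Y_{m,*}.
\]
The second map is the pullback of $\Lambda^m_k\bs f$ along a Kan fibration, so it is a weak equivalence. Hence the first map is a weak equivalence. It is also a Kan fibration, so it has the right lifting property with respect to every $\partial^n$. This says that $f$ has the right lifting property with respect to every $\lambda^m_k\pp\partial^n$, i.e.~that $f$ is a row fibration.

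If $f$ is in addition a row equivalence, then it is a trivial fibration in the row structure, which proves the second claim.
\end{proof}

\section{The Bott--Chern model structure}\label{sec:model}

Let $\W$ be the class of maps which are both row equivalences and column equivalences.

We will use Smith's theorem in the following form \cite[Theorem 1.7 and Proposition 1.15]{Beke}. Consider a locally presentable category with a set of maps $I$ and an accessible class of maps $\W$. Suppose that $\W$ is closed under retracts, has the $2$-out-of-$3$ property, and contains $I$-inj. Suppose also that $\W\cap I\text{-cof}$ is closed under pushouts and transfinite compositions. Then $I$-cof and $\W$ are the cofibrations and the weak equivalences of a combinatorial model structure.

\begin{theorem}\label{thm:model}
There is a left proper combinatorial model structure on $\bset$, the \emph{Bott--Chern model structure}, in which:
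\begin{itemize}
\item the weak equivalences are the maps in $\W$,
\item the cofibrations are the monomorphisms,
\item the fibrant objects are the bi-Kan objects,
\item a map with fibrant target is a fibration if and only if it is a bi-Kan fibration.
\end{itemize}
\end{theorem}

\begin{proof}
Take $I=\{\partial^p\pp\partial^q\}$, so that $I$-cof consists of the monomorphisms. Consider the functor which sends a bisimplicial set to the disjoint union of all its rows and columns. It preserves colimits, and $\W$ is the preimage of the class of weak equivalences of simplicial sets. The latter class is accessible, hence so is $\W$ \cite[Example 3.1 and Proposition 1.18]{Beke}. The other hypotheses of Smith's theorem hold in the column structure and in the row structure, so they hold for $\W$. This gives the model structure. It is left proper because all objects are cofibrant.

\bigskip
Bi-anodyne maps are trivial cofibrations, so every fibration is a bi-Kan fibration. We claim that a trivial cofibration $j\colon X\to Z$ with $Z$ bi-Kan is bi-anodyne. By the small object argument, $j=gi$ with $i$ bi-anodyne and $g$ a bi-Kan fibration. The source of $g$ is bi-Kan, and $g\in\W$ by the $2$-out-of-$3$ property. By Proposition \ref{prop:key}, $g$ has the right lifting property with respect to $j$. Hence $j$ is a retract of $i$, as claimed.

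Now let $f\colon X\to Y$ be a bi-Kan fibration with $Y$ fibrant. Factor it as a trivial cofibration $j\colon X\to Z$ followed by a fibration $h$. Then $Z$ is fibrant, hence bi-Kan, so $j$ is bi-anodyne. Therefore $f$ has the right lifting property with respect to $j$, and $f$ is a retract of $h$. So $f$ is a fibration. The case $Y=*$ gives the description of the fibrant objects.
\end{proof}

\begin{proposition}\label{prop:cartesian}
The Bott--Chern model structure is monoidal for the cartesian product.
\end{proposition}

\begin{proof}
Passing to a row or a column preserves products and colimits. The pushout-product axiom therefore follows from the one in $\sset$. The unit is cofibrant.
\end{proof}

\section{Rows and columns}\label{sec:glue}

Let $\B$ be the $\infty$-category presented by the Bott--Chern model structure. From now on, $\map$ denotes mapping spaces in $\B$. Let $\Sp$ be the $\infty$-category of spaces and $s\Sp$ that of simplicial objects in $\Sp$. The colimit functor $s\Sp\to\Sp$ is called \emph{realisation}.

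The columns and the rows of $X$ define objects $X^c$ and $X^r$ of $s\Sp$. Both realisations are naturally equivalent to $|X|$.

\begin{theorem}\label{thm:glue}
The assignment $X\mapsto(X^c,X^r)$, together with this identification of realisations, defines an equivalence of $\infty$-categories
\[
\B\xrightarrow{\ \simeq\ }s\Sp\times_{\Sp}s\Sp.
\]
\end{theorem}

\begin{proof}
The column, row and diagonal structures are left Bousfield localisations of the Bott--Chern structure. They define reflective full subcategories $\B_c$, $\B_r$ and $\B_d\subset\B_c\cap\B_r$, with reflections $L_c$, $L_r$ and $L_d$. We have $\B_c\simeq s\Sp\simeq\B_r$ by \cite[Proposition 4.2.4.4]{Lu}, and $\B_d\simeq\Sp$. Under these equivalences, the restrictions of $L_d$ to $\B_c$ and $\B_r$ correspond to realisation.

The fibre product in the statement is thus equivalent to the $\infty$-category $\mathcal P$ of cospans
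\[
A\longrightarrow D\longleftarrow B
\]
in $\B$ such that $A\in\B_c$, $B\in\B_r$, $D\in\B_d$, and both maps are diagonal equivalences. Our functor becomes
\[
\Phi(X)=(L_cX\longrightarrow L_dX\longleftarrow L_rX).
\]
The space of maps from $\Phi(X)$ to a cospan as above is
\[
\map(X,A)\times_{\map(X,D)}\map(X,B).
\]
Hence $\Phi$ is left adjoint to the functor which takes a cospan to its pullback. By the definition of $\W$, the functor $\Phi$ is conservative. It is therefore enough to show that the counit is an equivalence, since a triangle identity then shows that the unit is one too.

\bigskip
Represent an object of $\mathcal P$ by a cospan of bisimplicial sets with $A$ column fibrant, $B$ row fibrant, and $D$ diagonally fibrant. Factor $A\to D$ as a column equivalence $A\to A'$ followed by a column fibration. Then $A'$ is column fibrant, so $A\to A'$ belongs to $\W$ by Lemma \ref{lem:constant}. We may thus assume that $A\to D$ is a column fibration and, likewise, that $B\to D$ is a row fibration. These are fibrations between fibrant objects in the Bott--Chern structure. Hence the ordinary pullback $P=A\times_DB$ is also the pullback in $\B$.

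The map $B\to D$ is a diagonal equivalence between row fibrant objects. By Lemma \ref{lem:constant} it is a column equivalence. The map $A\to D$ is a Kan fibration on each column. Since $\sset$ is right proper, $P\to A$ is a column equivalence. By symmetry $P\to B$ is a row equivalence, and consequently $P\to D$ is a diagonal equivalence. This says that $L_cP\to A$, $L_rP\to B$ and $L_dP\to D$ are equivalences, as required.
\end{proof}

\begin{remark}
In particular, any two simplicial spaces with equivalent realisations occur as the columns and the rows of a single bisimplicial set. Their homology spectral sequences are then the two spectral sequences of one bicomplex of abelian groups.

The theorem also applies to pointed objects, since an equivalence preserves the terminal object. We write $\B_*$ for the $\infty$-category of pointed objects of $\B$.
\end{remark}

\section{Bott--Chern and Aeppli homotopy groups}\label{sec:groups}

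Let $X$ be a pointed bi-Kan object, and put $J=\Delta^{1,1}/\Lambda^{1,1}$. This object has two vertices. A homotopy between maps $K\to X$ in the sense of \cite[\S3]{Hu} is a map $K\times J\to X$ which restricts to the given maps on these vertices. Hu's sets $\pi^{\BC}_{p,q}(X)$ and $\pi^{\Ae}_{p,q}(X)$ consist of the pointed homotopy classes of maps from $S^{p,q}$ and from $T^{p,q}$ to $X$.

\begin{lemma}\label{lem:rep}
For $p,q\geq0$ there are natural bijections
\[
\pi^{\BC}_{p,q}(X)\cong\pi_0\map_*(S^{p,q},X),\qquad
\pi^{\Ae}_{p+1,q+1}(X)\cong\pi_1\map_*(S^{p,q},X).
\]
\end{lemma}

\begin{proof}
The map $*\to J$ is a pushout of a double horn inclusion, so $J\to*$ is in $\W$. By Proposition \ref{prop:cartesian}, $K\wedge J_+$ is a cylinder object for any pointed $K$. Since $X$ is fibrant, Hu's homotopy classes are the morphisms in the pointed homotopy category. This gives the first bijection.

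The last face of $\Delta^{p+1,q+1}$ is a copy of $\Delta^{p,q}$ which meets $\Lambda^{p+1,q+1}$ in $\delta\Delta^{p,q}$. We obtain a cofibre sequence
\[
S^{p,q}\longrightarrow\Delta^{p+1,q+1}/\Lambda^{p+1,q+1}\longrightarrow T^{p+1,q+1},
\]
whose middle term is a bi-anodyne extension of a point. Hence $T^{p+1,q+1}$ is the suspension of $S^{p,q}$ in $\B_*$.
\end{proof}

The second bijection corresponds to Hu's comparison of Aeppli homotopy with the Bott--Chern homotopy of loop objects. We use the lemma to extend both invariants to all of $\B_*$.

For a pointed column fibrant object $A$, let $Z_pA$ be the fibre of the Kan fibration $A_{p,*}\to\partial\Delta^p\bs A$. This is the space of $p$-cycles of \cite{DKS}. Put $Z^c_pX=Z_p(L_cX)$, and define $Z^r_qX$ symmetrically. These spaces depend only on $X^c$ and on $X^r$, respectively.

\begin{proposition}\label{prop:mv}
For $p,q\geq 0$ there is a natural homotopy pullback square
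\[
\xymatrix{\map_*(S^{p,q},X)\ar[r]\ar[d]&\Omega^pZ^r_qX\ar[d]\\
\Omega^qZ^c_pX\ar[r]&\Omega^{p+q}|X|}
\]
whose bottom map is a $q$-fold loop map. In particular, there is an exact sequence of pointed sets
\begin{multline*}
\pi^{\Ae}_{p+1,q+1}(X)\longrightarrow\pi_{q+1}Z^c_pX\times\pi_{p+1}Z^r_qX\longrightarrow\pi_{p+q+1}|X|\\
\longrightarrow\pi^{\BC}_{p,q}(X)\longrightarrow\pi_qZ^c_pX\times_{\pi_{p+q}|X|}\pi_pZ^r_qX\longrightarrow *.
\end{multline*}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:glue}, $X\simeq L_cX\times_{L_dX}L_rX$. Apply $\map_*(S^{p,q},-)$. In the column structure, $S^{p,q}$ is the $q$-fold suspension of $S^{p,0}$, and the pointed mapping space from $S^{p,0}$ to $L_cX$ is $Z^c_pX$. This identifies the lower left corner, and the upper right corner is symmetric. The remaining corner is $\Omega^{p+q}|X|$ because $|S^{p,q}|$ is a sphere of dimension $p+q$. The bottom map is obtained by looping $Z^c_pX\to\Omega^p|X|$. The exact sequence is the Mayer--Vietoris sequence of the square.
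\end{proof}

We now recall Hu's product \cite[\S3]{Hu}. Let $p,q\geq1$, and let $\alpha,\beta\in X_{p,q}$ have all their faces at the base point. Filling a double horn gives $\theta\in X_{p+1,q+1}$ with
\begin{align*}
d_i\theta&=*\ \ (i<p-1),&d_{p-1}\theta&=\bar s_{q-1}\alpha,&d_{p+1}\theta&=\bar s_q\beta,\\
\bar d_j\theta&=*\ \ (j<q-1),&\bar d_{q-1}\theta&=s_{p-1}\alpha,&\bar d_{q+1}\theta&=s_p\beta.
\end{align*}
Put $\gamma=d_p\bar d_q\theta$. Hu proves that $[\alpha]\star[\beta]=[\gamma]$ defines a natural monoid structure on $\pi^{\BC}_{p,q}(X)$.

The vertical faces of $d_p\theta$ are $*,\dots,*,\alpha,\gamma,\beta$. By the homotopy addition lemma,
\begin{equation}\label{eq:add}
[\gamma]=[\alpha][\beta]\quad\text{in }\pi_q(X_{p,*}),
\end{equation}
with the appropriate convention for the order of the product if $q=1$. Thus the natural map
\[\rho\colon\pi^{\BC}_{p,q}(X)\longrightarrow\pi_q Z^c_pX\longrightarrow\pi_q(X_{p,*})\]
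is a homomorphism. The horizontal faces of $\bar d_q\theta$ give the same relation in $\pi_p(X_{*,q})$.

\begin{theorem}\label{thm:group}
For every pointed bi-Kan object $X$ and all $p,q\geq1$, the monoid $\pi^{\BC}_{p,q}(X)$ is a group.
\end{theorem}

\begin{proof}
Let $R$ be a fibrant replacement of $S^{p,q}\vee S^{p,q}$. Let $\alpha,\beta\in R_{p,q}$ be given by the two summands, and construct $\gamma$ as above. We claim that the shear map
\[
\sigma=(\alpha,\gamma)\colon S^{p,q}\vee S^{p,q}\longrightarrow R
\]
belongs to $\W$.

The column $R_{r,*}$ is weakly equivalent to a wedge of $q$-spheres. Its $q$-th homotopy group is free, or free abelian if $q\geq2$, on the classes $[s\alpha]$ and $[s\beta]$, where $s$ runs over the horizontal degeneracy operators from degree $p$ to degree $r$. Applying $s$ to \eqref{eq:add}, we see that $\sigma$ sends the corresponding basis of its source to the elements $[s\alpha]$ and $[s\alpha][s\beta]$. These form a basis. A map between wedges of $q$-spheres which is an isomorphism on $\pi_q$ is a weak equivalence. Hence $\sigma$ is a column equivalence, and by symmetry it is a row equivalence.

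Pointed homotopy classes of maps $R\to X$ correspond to pairs $(a,b)$ in $\pi^{\BC}_{p,q}(X)$. By naturality of the product, composition with $\sigma$ sends $(a,b)$ to $(a,a\star b)$. This map is bijective, so every element of the monoid has a right inverse. Such a monoid is a group.
\end{proof}

The invariants also detect weak equivalences.

\begin{theorem}\label{thm:whitehead}
Let $f\colon X\to Y$ be a pointed map of bi-Kan objects, and suppose that all rows and columns of $Y$ are connected. The following are equivalent:
\begin{enumerate}
\item $f$ belongs to $\W$,
\item $\pi^{\BC}_{p,q}(f)$ and $\pi^{\Ae}_{p+1,q+1}(f)$ are bijective for all $p,q\geq0$,
\item $\pi^{\BC}_{p,q}(f)$ is injective and $\pi^{\Ae}_{p+1,q+1}(f)$ is surjective for all $p,q\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rep}, only the implication from (3) to (1) needs an argument. Let $F$ be the fibre of $f$ in $\B_*$. By (3) and the long exact homotopy sequence, all the spaces $\map_*(S^{p,q},F)$ are connected.

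Filter a pointed bisimplicial set $K$ by total degree, starting from $K_{-1}=*$. Each $K_j/K_{j-1}$ is a wedge of spheres, so the fibre of
\[\map_*(K_j,F)\longrightarrow\map_*(K_{j-1},F)\]
over the base point is connected. Inductively, all spaces in this tower are connected and all its maps are surjective on $\pi_1$. By the Milnor sequence, its limit $\map_*(K,F)$ is connected. Taking $K=F$ shows that $F\simeq*$.

\bigskip
The disc $\Delta^{p,q}$ is column equivalent to $\Delta^{p,0}$, row equivalent to $\Delta^{0,q}$, and has contractible diagonal. Theorem \ref{thm:glue} therefore identifies $\map(\Delta^{p,q},Y)$ with the homotopy pullback of
\[
Y_{p,*}\longrightarrow|Y|\longleftarrow Y_{*,q}.
\]
The three spaces are connected. Since all columns are connected, $\pi_1|Y|$ is the coequaliser of the two face maps $\pi_1Y_{1,*}\rightrightarrows\pi_1Y_{0,*}$. Hence the left map is surjective on $\pi_1$, and the homotopy pullback is connected.

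The fibre of $\map(\Delta^{p,q},f)$ over the constant map is $\map(\Delta^{p,q},F)\simeq*$. As its target is connected, $\map(\Delta^{p,q},f)$ is an equivalence. The class of $K$ for which $\map(K,f)$ is an equivalence is closed under coproducts, pushouts along monomorphisms, and unions of increasing sequences. By induction on the total degree, it contains all bisimplicial sets. Hence $f$ is an equivalence in $\B$.
\end{proof}

\section{The rational theory}\label{sec:rational}

Call an object of $\B_*$ \emph{simply connected} if all its rows and columns are simply connected. Call it \emph{rational} if, in addition, they are rational spaces. Let $\B_{\Q}\subset\B_*$ be the full subcategory of rational objects. Let $\mathcal L$ be the $\infty$-category of positively graded differential graded Lie algebras over $\Q$, and $s\mathcal L$ that of its simplicial objects.

\begin{proposition}\label{prop:rational}
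Every simply connected object $X$ has a universal map $X\to X_{\Q}$ to a rational object. This map is a rationalisation on each row, on each column, and on the diagonal. Moreover, there is an equivalence
\[
\B_{\Q}\simeq s\mathcal L\times_{\mathcal L}s\mathcal L,
\]
where the fibre product is formed along the colimit functors.
\end{proposition}

\begin{proof}
The realisation of a simplicial object in pointed simply connected spaces is simply connected. By the homology spectral sequence, realisation preserves rational spaces and rational homology equivalences. Hence the termwise rationalisations of $X^c$ and $X^r$ both have realisation $|X|_{\Q}$. By Theorem \ref{thm:glue}, they define an object $X_{\Q}$ and a map $X\to X_{\Q}$.

If $Y$ is rational, then $\map_*(X_{\Q},Y)\to\map_*(X,Y)$ is a pullback of the three corresponding maps for columns, rows and diagonals. These are equivalences, which gives the universal property. The last claim follows from Theorem \ref{thm:glue} and Quillen's equivalence between pointed simply connected rational spaces and $\mathcal L$ \cite{Qu}.
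\end{proof}

For the rest of this section, fix $m,n\geq2$ with $m+n$ odd. We use two classical results. By Serre's theorem \cite{Se}, $\pi_j(S^d)$ is finite for $j>d$, except when $d$ is even and $j=2d-1$. By Hilton's theorem \cite{Hil}, the rational homotopy of a wedge of $n$-spheres is a free graded Lie algebra under the Whitehead product. Its brackets of length $j$ lie in degree $j(n-1)+1$.

\begin{proposition}\label{prop:sphere}
Let $X$ be $S^{m,n}$ or its rationalisation. For $q\geq2n$, the homomorphism
\[
\rho\colon\pi^{\BC}_{m+1,q}(X)\longrightarrow\pi_q(X_{m+1,*})
\]
has torsion cokernel. In particular, $\pi^{\BC}_{m+1,q}(X)$ contains elements of infinite order whenever $q=j(n-1)+1$ with $j\geq3$.
\end{proposition}

\begin{proof}
Let $A=L_cX$. The columns $A_{r,*}$ are contractible for $r<m$. Since $A$ is column fibrant, induction on cells shows that $K\bs A$ is contractible for every finite $K$ of dimension less than $m$. It follows that $Z_mA\simeq A_{m,*}$, which is $S^n$ or $S^n_{\Q}$.

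The boundary $\partial\Delta^{m+1}$ is obtained from its $(m-1)$-skeleton by attaching $m+2$ simplices of dimension $m$. Hence $\partial\Delta^{m+1}\bs A\simeq(Z_mA)^{m+2}$, and we have a fibre sequence
\[
Z^c_{m+1}X\longrightarrow A_{m+1,*}\longrightarrow(Z_mA)^{m+2}.
\]
For $q\geq2n$, the $q$-th homotopy group of the base is torsion. So every element of $\pi_q(A_{m+1,*})$ has a non-zero multiple which comes from some $z\in\pi_qZ^c_{m+1}X$.

The diagonal $|X|$ is the odd sphere $S^{m+n}$ or its rationalisation, so $\pi_{m+1+q}|X|$ is torsion. The map $\pi_qZ^c_{m+1}X\to\pi_{m+1+q}|X|$ is a homomorphism, hence it kills a non-zero multiple $Nz$. By Proposition \ref{prop:mv}, the pair $(Nz,0)$ comes from $\pi^{\BC}_{m+1,q}(X)$. This proves the first claim.

The column $X_{m+1,*}$ is a wedge of $m+1$ spheres of dimension $n$, or the rationalisation of one. A free graded Lie algebra on at least two generators has non-zero brackets of every length. Since $j(n-1)+1\geq2n$ for $j\geq3$, the second claim follows.
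\end{proof}

We now recall the algebraic side \cite{St25}, over $\Q$ as in \cite{Hu}. A \emph{cbba} is a bigraded algebra, graded commutative for the total degree, with anticommuting differentials $\partial$ and $\bar\partial$ which are derivations of bidegrees $(1,0)$ and $(0,1)$. Weak equivalences are the maps inducing isomorphisms on $H_{\BC}$ and $H_{\Ae}$. Write $\mathcal H$ for the homotopy category of augmented cbbas.

If $M$ is a cofibrant model of an augmented cbba $C$, then the bicomplex of indecomposables $V=M^+/(M^+)^2$ is the \emph{homotopy bicomplex} of $C$. Stelzig's homotopy groups are its cohomology groups, in particular
\[
\pi_{\Ae}^{p,q}(C)=H_{\Ae}^{p,q}(V).
\]
They are functors on $\mathcal H$. Linear duality interchanges the Bott--Chern and Aeppli groups of a bicomplex, so the counterpart of $\pi^{\BC}_{p,q}$ is $\Hom_{\Q}(\pi^{p,q}_{\Ae}(-),\Q)$.

Let $E=\Lambda(x)=\Q\oplus\Q x$, where $x$ has bidegree $(m,n)$ and $\partial x=\bar\partial x=0$. This cbba is free, since $m+n$ is odd, and it is its own minimal model. Hence $\pi_{\Ae}^{p,q}(E)=0$ unless $(p,q)=(m,n)$.

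The next theorem answers the comparison problem. It allows finite type or connectivity restrictions on either side, provided that the two spheres are retained.

\begin{theorem}\label{thm:no}
Let $\mathcal C$ be a full subcategory of the homotopy category of $\B_{\Q}$ which contains $S=S^{m,n}_{\Q}$. There is no full functor $F\colon\mathcal C\to\mathcal H^{\mathrm{op}}$ such that:
\begin{itemize}
\item $E$ lies in the essential image of $F$,
\item for all $p,q\geq1$ there are bijections, natural in $X$,
\[
\pi^{\BC}_{p,q}(X)\cong\Hom_{\Q}(\pi_{\Ae}^{p,q}(FX),\Q).
\]
\end{itemize}
In particular, the rational Bott--Chern homotopy theory of bisimplicial sets is not equivalent to pluripotential homotopy theory by any equivalence which respects homotopy groups.
\end{theorem}

\begin{proof}
Suppose that $F$ exists, and choose $Y$ with $FY\cong E$. Let $M$ be a cofibrant model of $FS$, with indecomposables $V$. The class $\iota\in\pi^{\BC}_{m,n}(S)$ of the map $S^{m,n}\to S$ corresponds to a linear form $\varphi$ on
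\[
H_{\Ae}^{m,n}(V)\subset V^{m,n}/(\im\partial+\im\bar\partial).
\]
Extend $\varphi$ to the larger space. The extension is a map of bicomplexes $V\to\Q x$. Since $x^2=0$, it defines a map of augmented cbbas $g\colon M\to E$, and $g$ induces $\varphi$ on $\pi_{\Ae}^{m,n}$.

As $F$ is full, $g$ comes from a morphism $h\colon Y\to S$. Let $y\in\pi^{\BC}_{m,n}(Y)$ correspond to the linear form $x\mapsto1$. By naturality, $h_*(y)=\iota$. Since $Y$ is rational, Proposition \ref{prop:rational} gives a morphism $k\colon S\to Y$ with $k_*(\iota)=y$. Then $hk$ fixes $\iota$, so it is the identity by the same universal property.

Thus $S$ is a retract of $Y$, and $\pi^{\BC}_{m+1,q}(S)$ injects into $\pi^{\BC}_{m+1,q}(Y)$. The latter set has one element, because $\pi_{\Ae}^{m+1,q}(E)=0$. This contradicts Proposition \ref{prop:sphere}.
\end{proof}

\begin{remark}
The comparison already fails for a single object if one asks it to respect cohomology. The normalised rational cochains of $S^{m,n}$ form the underlying bicomplex of $E$. Suppose that the underlying bicomplex of an augmented cbba $C$ is weakly equivalent to this one. A closed representative of its class in $H_{\BC}^{m,n}$ defines a weak equivalence $E\to C$, so the homotopy of $C$ is concentrated in bidegree $(m,n)$. By Proposition \ref{prop:sphere}, the homotopy of $S^{m,n}$ is not, even rationally. For example, $\pi^{\BC}_{4,q}(S^{3,2})$ has elements of infinite order for every $q\geq4$.
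\end{remark}

\begin{remark}
The discrepancy is related to the Eilenberg--Zilber map, which is a quasi-isomorphism on total complexes but not on rows and columns. The reduced normalised chains of $S^{m,n}\wedge S^{m,n}$ have non-zero vertical homology in bidegree $(m,2n)$, since the $m$-th column is a $2n$-sphere and the earlier columns are points. The tensor square of the reduced normalised chains of $S^{m,n}$ is concentrated in bidegree $(2m,2n)$. Hence the K\"unneth formula for vertical homology, which holds for tensor products of cbbas, fails for bisimplicial sets.
\end{remark}

\end{document}
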